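\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\title{An Explicit One-Dimensional Besicovitch-Type Set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Altaf proved that some monotone Cantor graph of positive length can be placed,
in every direction, inside a planar set of Hausdorff dimension $1$, and that the
domain of the graph can have any dimension in $[0,1]$. We give a short proof of
this theorem, in which both sets are defined by explicit formulas.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A planar set containing a unit segment in each direction may have zero area, but
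its Hausdorff dimension is always $2$. The same questions can be asked with a
rectifiable set $\Gamma$ in place of the segment. We call $B\subset\mathbb R^2$ a
\emph{$\Gamma$-Besicovitch set} if it contains a translate of $e^{i\theta}\Gamma$
for every $\theta\in\mathbb R$.

Chang and Cs\"ornyei \cite{CC} showed that zero area is always attainable if an
$\mathcal H^1$-null part of each copy may be discarded. The dimension, however,
depends on $\Gamma$. They observed that a countable union of circles has a
Besicovitch set of dimension $1$, obtained by putting all the centers in a
residual set of dimension $0$. For smooth curves other than circular arcs the
dimension must be $2$, by results of Zahl and of Pramanik, Yang and Zahl (see the
introduction of \cite{ACH}). For graphs over nearly self-similar Cantor sets of
dimension $s$, Altaf, Cs\"ornyei and H\'era \cite{ACH} proved the lower bound
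$\min(2-s^2,1/s)$.

Cs\"ornyei asked whether the dimension can drop below $2$ when the tangents of
$\Gamma$ are parallel almost everywhere, as they are for a segment. Altaf
\cite[Theorem 1]{A} answered this with the following theorem.

\begin{theorem}\label{main}
For every $s\in[0,1]$ there is a compact $1$-rectifiable set
$\Gamma\subset\mathbb R^2$ such that:
\begin{enumerate}[label=(\roman*)]
\item $\mathcal H^1(\Gamma)>0$;
\item there is a compact $\Gamma$-Besicovitch set of dimension $1$;
\item $\Gamma$ is the graph of a strictly increasing function on a Cantor set $C$
of measure $0$, and its tangent is vertical at $\mathcal H^1$-almost every point;
\item $\dim C=s$.
\end{enumerate}
\end{theorem}

The purpose of this note is to give a simpler proof. In \cite{A}, the set $\Gamma$
is built from nested families of rectangles. The rectangles of each generation
are arranged along concentric arcs, and the Besicovitch set is controlled by
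estimating the overlaps of their rotated copies. From that paper we keep the
guiding idea that $\Gamma$ should follow concentric circles at each of a rapidly
decreasing sequence of scales, and the use of exponents $s_n\to s$ to prescribe
$\dim C$.

The simplification comes from prescribing $x$ and $x^2+y^2$, instead of $x$ and
$y$, as sums over one sequence of digits. In these coordinates, concentric
circles with center on the $x$-axis become parallel lines. The fact that $\Gamma$
lies close to few concentric circles then reduces to the cancellation of a single
digit (Lemma \ref{circles}). To obtain the Besicovitch set, we translate each
rotated copy of $\Gamma$ so that the centers of these circles fall near lattice
points. No rectangles or overlap estimates are needed.

Both steps have precedents. Weighted digit sums of this kind go back to Sawyer
\cite{S}; see also Wisewell \cite{W}. The choice of translations is a compact,
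quantitative form of the observation from \cite{CC} recalled above, and is in the
spirit of the construction of Davies, Marstrand and Taylor \cite{DMT}. None of
these results is used in the proof.

\medskip
\noindent\textbf{Notation.} We identify $\mathbb R^2$ with $\mathbb C$. We write
$\dim$ for Hausdorff dimension and $|E|$ for the Lebesgue measure of
$E\subset\mathbb R$. The constant implied by $\lesssim$ is absolute. We will twice
use the following immediate consequence of the definition of Hausdorff measure:
if $\sigma>0$ and $g\colon A\to\mathbb R$ satisfies
$|g(a)-g(b)|\le K|a-b|^\sigma$ for all $a,b\in A$, then
\begin{equation}\label{holder}
|g(A)|\le K\,\mathcal H^\sigma(A).
\end{equation}

\section{Construction of the Graph $\Gamma$}\label{graph}

Fix $s\in[0,1]$. For $n\ge1$ put
\[
\delta_n=2^{-(n!)^2},\qquad s_n=\frac{1+(n-1)s}{n+1},\qquad
\varepsilon_n=\delta_n^{\,1/s_n-1}.
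\]
Then $s_n\to s$, $\delta_1=\varepsilon_1=\frac12$ and
$\delta_{n+1}=\delta_n^{(n+1)^2}$. The ratio $\delta_n/\delta_{n+1}$ is an integer
and is at least $8$. Since $\frac1n\le \frac1{s_n}-1\le n$, we have
\begin{equation}\label{eps}
\varepsilon_n\ge\delta_n^{\,n}\qquad\text{and}\qquad
\varepsilon_{n+1}\le\delta_{n+1}^{1/(n+1)}=\delta_n^{\,n+1}\le\tfrac12\varepsilon_n .
\end{equation}

Let $\Omega$ be the space of sequences $t=(t_n)_{n\ge1}$ with
\[
t_n\in\{0,\ \delta_{n+1},\ 2\delta_{n+1},\ \dots,\ \delta_n-\delta_{n+1}\},
\]
equipped with the product topology. For $t\in\Omega$ define
\begin{equation}\label{def}
u(t)=\sum_{n\ge1}t_n,\qquad x(t)=\sum_{n\ge1}\varepsilon_nt_n,\qquad
z(t)=x(t)-i\sqrt{1-u(t)-x(t)^2},
\end{equation}
and set
\[
\Gamma=z(\Omega),\qquad C=x(\Omega).
\]
By telescoping, the tails of the two series satisfy
\begin{equation}\label{tail}
0\le\sum_{m\ge n}t_m\le\delta_n,\qquad
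0\le\sum_{m\ge n}\varepsilon_mt_m\le\varepsilon_n\delta_n .
\end{equation}
In particular $0\le u\le\frac12$ and $0\le x\le\frac14$. So the square root in
\eqref{def} is real, the maps $u,x,z$ are continuous, and
\begin{equation}\label{modulus}
|z(t)|^2=1-u(t).
\end{equation}

An \emph{$n$-block} is a subset of $\Omega$ obtained by fixing
$t_1,\dots,t_{n-1}$. The number of $n$-blocks is
$\delta_1/\delta_n\le\delta_n^{-1}$. Every number in $[0,\delta_n]$ has a digit
expansion $\sum_{m\ge n}t_m$, so $u$ maps each $n$-block onto an interval of
length $\delta_n$. Also, by \eqref{tail},
\begin{equation}\label{cover}
C\text{ is covered by at most $\delta_n^{-1}$ intervals of length }
\varepsilon_n\delta_n=\delta_n^{1/s_n}.
\end{equation}

\begin{lemma}\label{order}
Suppose that $t,t'\in\Omega$ first differ in the $n$th place, and that
$h=t_n'-t_n>0$. Then
\[
0\le u(t')-u(t)\le 2h\qquad\text{and}\qquad x(t')-x(t)\ge\tfrac12\varepsilon_nh .
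\]
\end{lemma}

\begin{proof}
By \eqref{tail}, $u(t')-u(t)$ is within $\delta_{n+1}$ of $h$, and $x(t')-x(t)$ is
within $\varepsilon_{n+1}\delta_{n+1}$ of $\varepsilon_nh$. Now use
$\delta_{n+1}\le h$ and $\varepsilon_{n+1}\le\frac12\varepsilon_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (i) and (iii)]
The set $\Gamma$ is compact and lies in the unit disc, where $z\mapsto|z|^2$ is
$2$-Lipschitz. By \eqref{modulus}, this map sends $\Gamma$ onto $[\frac12,1]$.
Hence $\mathcal H^1(\Gamma)\ge\frac14$ by \eqref{holder}.

Order $\Omega$ lexicographically. By Lemma \ref{order}, $x$ is strictly increasing
and $u$ is non-decreasing. As $x\ge0$, the function
$\operatorname{Im}z=-\sqrt{1-u-x^2}$ is strictly increasing too. Thus $\Gamma$ is
the graph of a strictly increasing continuous function on $C$. The continuous
injection $x$ is a homeomorphism from $\Omega$ onto $C$, so $C$ is a Cantor set.
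By \eqref{cover}, $|C|\le\varepsilon_n$ for all $n$, so $|C|=0$.

Extend the function affinely across the gaps of $C$. Its graph becomes a monotone
curve, which has finite length, so $\Gamma$ is $1$-rectifiable. Let
$\gamma=(\gamma_1,\gamma_2)$ parametrize this curve by arc length from left to
right, and let $E=\gamma^{-1}(\Gamma)$. Since $\gamma_1$ is increasing and
Lipschitz,
\[
\int_E\gamma_1'=|\gamma_1(E)|=|C|=0 .
\]
Hence $\gamma'$ is vertical almost everywhere on $E$.
\end{proof}

\begin{remark}
As noted in \cite{A}, properties (i) and (iii) rule out the trivial examples
coming from circles. Indeed, for any point $a$, the Lipschitz function
$\tau\mapsto|\gamma(\tau)-a|$ has non-zero derivative almost everywhere on $E$,
because $\gamma$ meets the horizontal line through $a$ at most once. By the area
formula, it maps subsets of $E$ of positive measure to sets of positive measure.
So $\Gamma$ meets each circle in an $\mathcal H^1$-null set, and any union of
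concentric circles covering $\Gamma$ has positive area.
\end{remark}

Nevertheless, $\Gamma$ lies very close to a small number of concentric circles.
Let $R_n=1/(2\varepsilon_n)$. By \eqref{eps},
\begin{equation}\label{R}
1\le R_n\le\delta_n^{-n}.
\end{equation}

\begin{lemma}\label{circles}
For each $n$ there is a set $P_n\subset[1,2R_n]$ with at most $\delta_n^{-1}$
elements such that
\[
\dist\big(|z+R_n|,\,P_n\big)\le\delta_{n+1}\qquad\text{for all }z\in\Gamma .
\]
\end{lemma}

\begin{proof}
By \eqref{modulus} and \eqref{def},
\[
|z(t)+R_n|^2=1-u(t)+\frac{x(t)}{\varepsilon_n}+R_n^2
=1+R_n^2+\sum_{m\ge1}\Big(\frac{\varepsilon_m}{\varepsilon_n}-1\Big)t_m .
\]
Let $t$ range over an $n$-block. The terms with $m<n$ are constant, and the term
with $m=n$ is zero. The terms with $m>n$ have coefficients in $[-1,0]$, so their
sum lies in $[-\delta_{n+1},0]$ by \eqref{tail}. Thus $|z(t)+R_n|^2$ varies by at
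most $\delta_{n+1}$ on the block. Since $x(t)\ge0$ and $|z(t)|\le1$, we have
$1\le|z(t)+R_n|\le2R_n$, so $|z(t)+R_n|$ also varies by at most $\delta_{n+1}$.
Let $P_n$ consist of one value of $|z(t)+R_n|$ from each $n$-block.
\end{proof}

\section{Construction of the Besicovitch Set}\label{besicovitch}

The rigid motion $z\mapsto wz+v$, where $|w|=1$, moves the center $-R_n$ of the
circles in Lemma \ref{circles} to $v-wR_n$. We keep only those motions which, for
every $n$, put this center near the lattice $\delta_n\mathbb Z^2$. Define
\begin{align*}
V&=\big\{(w,v)\in\mathbb C^2:\ |w|=1,\ |v|\le1,\
\dist(v-wR_n,\,\delta_n\mathbb Z^2)\le\delta_{n+1}\text{ for all }n\ge1\big\},\\
B&=\{wz+v:\ (w,v)\in V,\ z\in\Gamma\}.
\end{align*}
The set $V$ is closed and bounded, so $B$ is compact. The next two lemmas prove
Theorem \ref{main} (ii).

\begin{lemma}\label{all}
The set $B$ is a $\Gamma$-Besicovitch set.
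\end{lemma}

\begin{proof}
Given $w$ with $|w|=1$, we need to find $v$ with $(w,v)\in V$. Let $v_0=0$. For
$n\ge1$, let $v_n$ be a point of $wR_n+\delta_n\mathbb Z^2$ nearest to $v_{n-1}$.
Then
\[
|v_n-v_{n-1}|+\delta_{n+1}\le\frac{\delta_n}{\sqrt2}+\frac{\delta_n}{8}\le\delta_n .
\]
So the closed discs with center $v_n$ and radius $\delta_{n+1}$, for $n\ge0$, are
nested. Their common point $v$ satisfies $(w,v)\in V$.
\end{proof}

\begin{lemma}\label{small}
The set $B$ has dimension $1$.
\end{lemma}

\begin{proof}
Since $B$ contains a copy of $\Gamma$, we have $\dim B\ge1$. For the upper bound,
fix $n$ and let $b=wz+v$ with $(w,v)\in V$ and $z\in\Gamma$. Choose
$q\in\delta_n\mathbb Z^2$ with $|v-wR_n-q|\le\delta_{n+1}$. Then
$|q|\le R_n+2\le3R_n$, and
\[
b-q=w(z+R_n)+(v-wR_n-q).
\]
By Lemma \ref{circles}, $b$ is within $2\delta_{n+1}$ of a circle with center $q$
and radius in $P_n$.

There are $\lesssim R_n^2\delta_n^{-2}$ possible centers and at most
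$\delta_n^{-1}$ possible radii. Each circle has length at most $4\pi R_n$, so its
closed $2\delta_{n+1}$-neighborhood is covered by $\lesssim R_n\delta_{n+1}^{-1}$
discs of radius $3\delta_{n+1}$. By \eqref{R}, the number of such discs needed to
cover $B$ is therefore
\[
\lesssim R_n^3\,\delta_n^{-3}\,\delta_{n+1}^{-1}
\le\delta_n^{-3(n+1)}\,\delta_{n+1}^{-1}
=\delta_{n+1}^{-1-\frac3{n+1}} .
\]
Letting $n\to\infty$, we obtain $\mathcal H^\sigma(B)=0$ for every $\sigma>1$.
\end{proof}

\section{Dimension of the Domain}\label{domain}

\begin{proof}[Proof of Theorem \ref{main} (iv)]
Let $\sigma>s$. By \eqref{cover},
\[
\mathcal H^\sigma(C)\le\liminf_{n\to\infty}\delta_n^{\,\sigma/s_n-1}=0,
\]
because $s_n\to s<\sigma$. Hence $\dim C\le s$, which settles the case $s=0$.

Now let $0<\sigma<s$. Choose $N$ such that $s_n\ge\sigma$ for all $n\ge N$, and
fix an $N$-block $\Omega'$. Two distinct elements $t,t'$ of $\Omega'$ first differ
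in some place $n\ge N$, and we may assume that $h=t'_n-t_n>0$. Since
$h\le\delta_n$, we have $\varepsilon_n\ge h^{1/s_n-1}$. Lemma \ref{order} then
gives $x(t')-x(t)\ge\frac12h^{1/s_n}$, and
\[
|u(t')-u(t)|\le2h\le4\,|x(t')-x(t)|^{s_n}\le4\,|x(t')-x(t)|^{\sigma}.
\]
So $u\circ x^{-1}$ is $\sigma$-H\"older on $x(\Omega')\subset C$, and it maps this
set onto an interval of length $\delta_N$. By \eqref{holder},
$\mathcal H^\sigma(C)\ge\delta_N/4>0$. Letting $\sigma\to s$ gives $\dim C\ge s$.
\end{proof}

\end{document}
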